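\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\Pr\{#1\}}
\newcommand{\co}{\preccurlyeq}
\newcommand{\I}{\mathcal I}
\newcommand{\Lt}{\mathcal L}
\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}
\title{Optimal couplings of a dense random intersection graph and $G(n,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a random intersection graph $\G(n,m,p)$ of any constant edge density we determine the densest graph $G(n,x)$ that can be coupled inside it and the sparsest one that can be coupled around it. The answer is nontrivial when $m$ has order $n^2/\ln^2n$. It gives, with the sharp constant, the least $m$ for which the two models are equivalent for monotone properties. We also compute the entropy of $\G(n,m,p)$, and we find the order of the equivalence threshold when the density tends to one.
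\end{abstract}

{\bfseries keywords:} random intersection graph, coupling, monotone properties, entropy

\section{Introduction}

The random intersection graph $\G=\G(n,m,p)$ of \cite{KSS} has a set $V$ of $n$ vertices and $m$ features. Every vertex $v$ puts every feature into its set $W(v)$ independently with probability $p$, and vertices with a common feature are joined. Let $S_w$ be the set of vertices that have feature $w$; we also call this set a feature. Then $\G$ is the union of the cliques on $S_1,\dots,S_m$, and its edge probability is $\hat p=1-(1-p^2)^m$.

A basic question is when $\G$ may be replaced by the graph $G(n,\hat p)$ with independent edges. Fill, Scheinerman and Singer-Cohen \cite{FSS} proved that the total variation distance between the models tends to zero for $m=n^\alpha$, $\alpha>6$. Rybarczyk \cite{R1} reached $\alpha\ge3$ for monotone properties, by coupling $\G$ between two binomial random graphs of almost equal density. Kim, Lee and Na \cite{KLN} obtained convergence in total variation for $m\gg n^4$. Brennan, Bresler and Nagaraj \cite{BBN}, who report an independent proof by Bubeck, R\'acz and Richey, showed that at constant density the distance tends to zero for $m\gg n^3$ and to one for $n^2\ll m\ll n^3$.

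Below $n^3$ we know of no published two-sided comparison, and even the probabilities of small subgraphs are hard to estimate \cite{RS}. Rybarczyk \cite{R2} embeds a binomial graph in $\G$, but for $np\to\infty$ its density is of order $mp/n$, while $\hat p$ is of order $mp^2$. For random geometric graphs, two-sided couplings are due to Liu, Mohanty, Schramm and Yang \cite{LMSY} and to Bangachev and Bresler \cite{BB}. The latter paper shows that, up to logarithmic factors, the limit of such couplings is set by entropy.

We solve the coupling problem for $\G$ at every constant density. Where equivalence fails, we find the best possible densities on both sides. There are only two obstructions: the features may have too little entropy, or the largest one may be too large a clique. The first alone decides the coupling from below.

Near the threshold a feature can be read off from the graph once the other features are known. So the features cannot be hidden one at a time, as they are in \cite{BBN}. We first compute the entropy of a noisy version of $\G$ by means of a differential inequality. We deduce that the graph reveals no sizeable piece of a typical feature. This controls the conditional probability of one edge given all the others, and the couplings follow.

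Several ingredients are borrowed. Comparing two derivatives of an entropy is an idea from coding theory and mean-field models \cite{MMU,BM,Mou}. Revealing a few features to make the rest almost independent is the pinning method, see \cite{CKPZ}. Fact~\ref{partition} is the density-restoring partition of \cite{GPW}, and our use of it is close to the spread sets of \cite{ALWZ}. Lemma~\ref{extract} follows Frieze and Reed \cite{FR} in working with cliques of gradually changing size. The counting argument behind our negative results is familiar from clique covers, see \cite{Guo}.

Section~\ref{res} contains the theorems and Section~\ref{aux} the tools. The coupling lemmas are in Section~\ref{coup} and the proofs of the theorems in Section~\ref{proofs}. The entropy computation is postponed to the Appendix.

Limits are taken as $n\to\infty$, and ``whp'' means with probability $1-o(1)$. We put $L=\ln n$ and $N=\binom n2$. Entropy $H$ and mutual information $I$ use natural logarithms. We write $h(x)$ for the entropy of a Bernoulli variable with mean $x$, and $d(x\|x')$ for the relative entropy of two such variables. An \emph{$\eps$-random subset} contains each element independently with probability $\eps$.

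\section{Result}\label{res}

We write $G_1\co G_2$ if there is a coupling in which $G_1\subseteq G_2$ whp. We say that $G_1$ \emph{escapes} $G_2$ if some increasing graph property holds whp for $G_1$ and fails whp for $G_2$. This excludes $G_1\co G_2$.

The critical range is
\begin{equation}\label{range}
\hat p\to r\in(0,1),\qquad np/L\to\sigma\in(0,\infty).
\end{equation}
Put $t=-\ln(1-r)$ and $A=2t/\sigma$. Then
\[
mp^2\to t,\qquad mL^2\sim 2tN/\sigma^2,\qquad H(S_1,\dots,S_m)\sim AN .
\]
Let $\lambda>\sigma$ solve $\lambda\ln(\lambda/\sigma)-\lambda+\sigma=2$. By the binomial tail estimate, the largest feature whp has $(\lambda+o(1))L$ vertices. Define
\begin{align*}
r_-&=\max\big\{x\in[0,r]:\ h(x)-r\,h(x/r)\le A\big\},\\
r_+&=\min\Big\{x\in[r,1]:\ h(x)-(1-r)\,h\Big(\frac{1-x}{1-r}\Big)\le A,\ \ x\ge e^{-2/\lambda}\Big\}.
\end{align*}
The expression compared with $A$ is strictly increasing in the first line and strictly decreasing in the second. Both equal $h(r)$ at $x=r$.

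\begin{tw}\label{main}
Assume \eqref{range} and let $x\in(0,1)$ be constant.
\begin{itemize}
\item[(i)] If $x<r_-$, then $G(n,x)\co\G$. If $x>r_-$, then $G(n,x)$ escapes $\G$.
\item[(ii)] If $x>r_+$, then $\G\co G(n,x)$. If $x<r_+$, then $\G$ escapes $G(n,x)$.
\end{itemize}
\end{tw}

For example, $r=1/2$ and $\sigma=4$ give $r_-\approx0.353$ and $r_+\approx0.793$.

Call $\G$ \emph{equivalent} to $G(n,r)$ if $G(n,r-\eps)\co\G\co G(n,r+\eps)$ for every small $\eps>0$. As in \cite{R1}, a monotone property whose probability in $G(n,r+o(1))$ has a limit independent of the $o(1)$ term then has the same limit in $\G$. Let $u\in(0,1)$ solve $ue^{1-u}=r$, and put
\[
\sigma_1=\frac{2t}{h(r)},\qquad \sigma_2=\frac{2u}{\ln(1/r)} .
\]

\begin{tw}\label{equiv}
Let $\hat p\to r\in(0,1)$.
\begin{itemize}
\item[(i)] $G(n,x)\co\G$ for all $x<r$ if and only if $\limsup np/L\le\sigma_1$.
\item[(ii)] $\G$ is equivalent to $G(n,r)$ if and only if $\limsup np/L\le\min\{\sigma_1,\sigma_2\}$, that is,
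\[
\liminf\frac{m\ln^2n}{n^2}\ge\frac{t}{\min\{\sigma_1,\sigma_2\}^2}.
\]
\end{itemize}
\end{tw}

For $r=1/2$ the coupling from below exists from $m\approx0.173\,n^2/L^2$ on, and equivalence holds from $m\approx1.547\,n^2/L^2$ on. Each term of the minimum is needed. Numerically the two cross near $r=0.978$, and $r=0.99$ gives $\sigma_1\approx164<172\approx\sigma_2$. So equivalence can fail although all features are smaller than the largest clique of $G(n,r)$.

The proof also gives the entropy of the graph.

\begin{tw}\label{entropy}
Under \eqref{range}, $H(\G)/N\to\min\{h(r),A\}$.
\end{tw}

Thus $\G$ has asymptotically the entropy of $G(n,r)$ for $\sigma\le\sigma_1$. For $\sigma\ge\sigma_1$ it carries almost all of the entropy of its features.

When $\hat p\to1$, the error should be measured relative to $q=1-\hat p$.

\begin{tw}\label{near1}
Let $c>0$ be constant and $n^{-1+c}\le q\le1-c$. If $npq=o(L)$, then for every small $\eps>0$
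\[
G(n,1-(1+\eps)q)\co\G\co G(n,1-(1-\eps)q).
\]
If $npq\ge(2+c)\ln(nq)$, then $\G$ escapes $G(n,1-(1-\eps)q)$ for small $\eps>0$.
\end{tw}

So the threshold here is $m=(nq/L)^2\ln(1/q)$, which may be much smaller than $n$. We do not determine its constant when $q\to0$, and we do not treat $\hat p\to0$.

\section{Auxiliary definitions and facts}\label{aux}

\subsection{Coupling}

The relation $\co$ is transitive, and it is preserved by taking the union with an independent random graph. The next fact is the usual sequential coupling.

\begin{fact}\label{seq}
Let $Y$ be a random subset and $Z$ an $x$-random subset of a finite set $\Omega$. Suppose that
\[
\pr{E,\ e\in Y}\ge x\pr E-\delta
\]
for every $e\in\Omega$ and every event $E$ determined by $Y\setminus\{e\}$. Then $\pr{Z\not\subseteq Y}\le|\Omega|\delta$ in some coupling. If instead always $\pr{E,\ e\in Y}\le x\pr E+\delta$, then $\pr{Y\not\subseteq Z}\le|\Omega|\delta$ in some coupling.
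\end{fact}
\begin{proof}
Expose the elements in turn, using one uniform variable for both sets. Let $\pi_e$ be the probability that $e\in Y$ given the past. The inclusion fails at $e$ with probability $\E(x-\pi_e)_+$. This is at most $\delta$, as we see by taking $E=\{\pi_e<x\}$. The second case is symmetric.
\end{proof}

The next lemma says that a well spread set is invisible in noise.

\begin{lem}\label{hide}
Fix $c>0$. Let $Z$ be an $\eps$-random subset of a finite set, where $\eps$ may depend on $n$. Let $S$ be an independent random subset with $|S|\le L^2$ and
\begin{equation}\label{spread}
\E\big[\eps^{-|S\cap B|};\ S\cap B\ne\emptyset\big]\le n^{-c}\qquad\text{whenever }|B|\le L^7 .
\end{equation}
Then for large $n$ and every family $E$ of subsets,
\begin{align*}
\pr{Z\in E}&\le(1+2L^{-3})\pr{Z\cup S\in E}+e^{-L^4},\\
\pr{Z\cup S\in E}&\le(1+2L^{-3})\pr{Z\in E}+n^{-10}.
\end{align*}
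\end{lem}
\begin{proof}
The density of $Z\cup S$ with respect to $Z$ is
\[
\Lambda=\sum_B\pr{S=B}\,\eps^{-|B|}1_{B\subseteq Z},\qquad \E\Lambda=1 .
\]
We use Janson's inequality with weights \cite{JLR,RW}. For a sum $X=\sum_{B\ne\emptyset}c_B1_{B\subseteq Z}$ with $c_B\ge0$, it states that $\pr{X\le\E X-x}\le\exp(-x^2/2\bar\Delta)$, where $\bar\Delta=\sum_{B\cap B'\ne\emptyset}c_Bc_{B'}\eps^{|B\cup B'|}$. For the nonconstant part of $\Lambda$, \eqref{spread} gives $\bar\Delta\le n^{-c}$. So $\pr{\Lambda\le1-L^{-3}}\le e^{-L^4}$, which gives the first inequality.

Let $S^1,\dots,S^k$ be independent copies of $S$, where $k=\lfloor L^5\rfloor$. Then
\[
\E\Lambda^k=\E\prod_i\eps^{-|S^i\cap(S^1\cup\dots\cup S^{i-1})|}\le(1+n^{-c})^k\le2 .
\]
Hence $\E[\Lambda;\Lambda\ge1+L^{-3}]\le2(1+L^{-3})^{1-k}\le n^{-10}$, which gives the second.
\end{proof}

\subsection{Entropy and concentration}

Besides the bounds of Chernoff and Hoeffding, we use three standard inequalities (see \cite{BLM}).
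\begin{itemize}
\item If $\psi>0$ and $U'$ is a copy of $U$ independent of $Y$, then
\begin{equation}\label{DV}
I(U;Y)\ge\E\ln\psi(U,Y)-\ln\E\psi(U',Y).
\end{equation}
\item (Pinsker) The mean total variation distance between the law of $U$ given $Y$ and the law of $U$ is at most $\sqrt{I(U;Y)}$.
\item (McDiarmid) Suppose that a function of independent variables changes by at most $c_i$ with the $i$th variable. Then it deviates from its mean by $x$ or more with probability at most $2\exp(-2x^2/\sum c_i^2)$.
\end{itemize}

\begin{fact}\label{partition}
Let $S$ be a random subset of a finite set and $x\in(0,1)$. The values of $S$ can be divided into classes, each with a \emph{core} contained in all its members, so that the following holds. If $P$ is the class of $S$ and $T$ is its core, then
\[
\pr{B\subseteq S\setminus T\mid P}\le x^{|B|}\ \text{ for all }B,\qquad H(P)\le\ln(1/x)\,\E|T|+1 .
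\]
\end{fact}
\begin{proof}
Let $\mathcal R_i$ be the family of values not yet assigned, and $w_i$ its probability. Take a maximal $T_i$ with $\pr{T_i\subseteq S\mid S\in\mathcal R_i}\ge x^{|T_i|}$. The $i$th class consists of the members of $\mathcal R_i$ that contain $T_i$. Maximality gives the first claim. The class has probability $w_i-w_{i+1}\ge w_ix^{|T_i|}$, and $\sum(w_i-w_{i+1})\ln(1/w_i)\le\int_0^1\ln(1/w)\,dw=1$.
\end{proof}

\begin{fact}\label{product}
Let $U_1,\dots,U_k$ be independent random sets. Let $\tilde U_1,\dots,\tilde U_k$ be independent random sets with the same one-point marginals and independent elements. If $F(B)=\prod_{u\in B}(1+c_u)$ with $0\le c_u\le C$, then
\[
\E F\Big(\bigcup U_i\Big)\le\E F\Big(\bigcup\tilde U_i\Big)\exp\Big(\sum_i\sum_{|B|\ge2}C^{|B|}\pr{B\subseteq U_i}\Big).
\]
\end{fact}
\begin{proof}
Replace the sets one at a time. Condition on the union of the others, and put $c_u=0$ on that union. Expand the product $F(U_i)$. The terms of degree at most one have total expectation at most $\E F(\tilde U_i)$, and $\E F(\tilde U_i)\ge1$.
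\end{proof}

\subsection{The noisy graph}

Assume \eqref{range}. Fix $a\in(0,1]$ and $\eps\in(0,1)$, and put $b=a\eps$. The \emph{noisy graph} $Y$ is obtained by adding an independent $G(n,\eps)$ to $\G$ and then retaining each edge with probability $a$. A pair is \emph{covered} if it lies in a feature. Given the features, the indicators $Y_e$ are independent, with mean $a$ on covered pairs and $b$ on the others. Put
\begin{align*}
y(\tau)&=a-(a-b)e^{-\tau},&\iota(\tau)&=h(y(\tau))-(1-e^{-\tau})h(a)-e^{-\tau}h(b),\\
g(\theta)&=e^{-\theta t}\iota((1-\theta)t),&j(\theta)&=te^{-\theta t}d\big(a\,\|\,y((1-\theta)t)\big).
\end{align*}
The limiting density of $Y$ is $y_0=y(t)=b+(a-b)r$. The number $g(\theta)$ is the information that one $Y_e$ gives about the features when a fraction $\theta$ of them is already known. It is positive for $\theta<1$.

\begin{fact}\label{concave}
We have $g'=-j$ and $(1-\theta)j(\theta)\le g(\theta)$. Moreover $e^{-x}\iota(\tau-x)\ge(1-x/\tau)\iota(\tau)$ for $0\le x\le\tau$.
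\end{fact}
\begin{proof}
Differentiation gives $\iota(\tau)+\iota'(\tau)=d(a\|y(\tau))$, so $g'=-j$. The function $s\mapsto d(a\|a-(a-b)s)$ is convex and vanishes at $0$, so its ratio to $s$ is nondecreasing. Taking $s=e^{-(1-\theta)t}$ shows that $j$ is nondecreasing. Thus $g$ is concave, with $g(1)=0$. Both inequalities follow, the second with $\tau$ in place of $t$.
\end{proof}

The \emph{trace} of a feature on $R\subseteq V$ is $S_w\cap R$. We shall \emph{Poissonise} a group of $M\le m$ features by making their number Poisson with mean $M$. The numbers of features with the various traces $B$ are then independent Poisson variables, with means
\[
Mp^{|B|}(1-p)^{|R|-|B|}\le mp^{|B|}.
\]
The Poisson number equals $M$ with probability at least $n^{-2}$. So the original expectation of a nonnegative function is at most $n^2$ times the Poissonised one.

\section{Coupling of $\G(n,m,p)$ and $G(n,x)$}\label{coup}

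In Sections~\ref{ent} and~\ref{pair} and in the Appendix we assume \eqref{range}. Deleting $O(1)$ vertices and $o(m)$ features preserves \eqref{range}, so every lemma holds uniformly after such a deletion.

\subsection{What the noisy graph says about the features}\label{ent}

Give all pairs independent uniform marks in $[0,1]$, and let $E_z$ be the set of pairs with mark at most $z$. The observation $O(z,k)$ consists of $S_1,\dots,S_k$, $E_z$ and $Y\cap E_z$. Put
\[
\Phi(z,\theta)=N^{-1}H\big(S_1,\dots,S_m\mid O(z,\lfloor\theta m\rfloor)\big).
\]
The next two lemmas are proved in the Appendix. In both, $z\in[0,1]$ and $\theta\in[0,1)$ are fixed.

\begin{lem}\label{count}
Let $a<1$, $k=(\theta+o(1))m$ and $\kappa=zj(\theta)/t$. Suppose that $\kappa\sigma<2$, that is, $zj(\theta)<A$. Then for every random $T\subseteq S_m$, however chosen,
\[
H(S_m\mid O(z,k),T)\le L^2\,\E\Psi(|T|/L)+o(L^2),
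\]
where $\Psi(x)=(\sigma-x)_+(1-\kappa(\sigma+x)/2)_+$.
\end{lem}

\begin{lem}\label{full}
If $a<1$ and $zg(\theta)<(1-\theta)A$, then $\Phi(z,\theta)\to(1-\theta)A-zg(\theta)$.
\end{lem}

We deduce that no short list computed from $Y$ contains pieces of many features.

\begin{lem}\label{list}
Let $a\le1$ and $g(0)<A$. For all $\rho,\eta>0$ there is $\gamma>0$ with the following property. Let $\mathcal H$ be a family of at most $e^{\gamma L^2}$ vertex sets of size $\ell=\lceil\eta L\rceil$, determined by $Y$. Then, with probability at least $1-e^{-L^4}$, fewer than $\rho m$ features contain a member of $\mathcal H$.
\end{lem}
\begin{proof}
First let $a<1$. We allow $\mathcal H$ to depend also on a variable $\Xi$ that takes at most $e^{\gamma N}$ values. Condition on $|S_w|\le L^4$ for all $w$. The features stay independent. The excluded event has probability at most $e^{-2L^4}$, so the entropies below change by $o(1)$.

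Fix small $\nu,\delta>0$. Choose a uniformly random set $\mathcal K$ of $k=\lfloor\delta m\rfloor$ features, and a $\nu$-random subset $R_w$ of each $S_w$. Write $R=(R_w)_{w\in\mathcal K}$ and $\kappa=j(0)/t$. Fact~\ref{concave} gives $\kappa\sigma<2$. Lemma~\ref{full} at $(1,0)$ and $(1,\delta)$, and Lemma~\ref{count} with $z=1$ and $\theta=0$, give
\begin{align*}
H\big((S_w)_{w\in\mathcal K}\mid Y,\mathcal K\big)&\ge kL^2\big(\sigma-\kappa\sigma^2/2-O(\delta)\big),\\
H(S_w\mid Y,R_w)&\le L^2\big(\sigma-\nu\sigma-\kappa\sigma^2(1-\nu^2)/2+o(1)\big).
\end{align*}
Hence $H(R\mid Y,\mathcal K)\ge kL^2(\nu\sigma-\nu^2\sigma-O(\delta))$. Put $\zeta=\rho\eta\nu/8$. Choose $\nu$ and then $\delta$ so small that this bound is at least $kL^2(\nu\sigma-2\zeta)$.

For fixed $\mathcal K$, consider
\[
\ln\Pr(R\mid Y)=\ln\Pr(R)+\ln\Pr(Y\mid R)-\ln\Pr(Y).
\]
Since $0<b<a<1$, changing one $Y_e$, or whether one pair is covered, changes these likelihoods by a bounded factor. So the expression changes by $O(L^8)$ with one pair $(S_w,R_w)$, and by $O(1)$ with the noise at one pair of vertices. By McDiarmid's inequality, with probability at least $1-e^{-n}$,
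\begin{equation}\label{small}
\Pr(R\mid Y,\mathcal K)\le\exp\big(-kL^2(\nu\sigma-2\zeta-o(1))\big),\qquad\sum_{w\in\mathcal K}|R_w|\le k(\nu\sigma+o(1))L .
\end{equation}

Suppose that at least $\rho m$ features contain a member $J_w$ of $\mathcal H$, and put $J_w=\emptyset$ for the other features. With conditional probability at least $1/2$, the choice of $\mathcal K$ and $R$ gives $\sum_{w\in\mathcal K}|J_w\cap R_w|\ge4\zeta kL$. Describe $R$ by giving $\Xi$ and, for each $w\in\mathcal K$, the set $J_w$, its subset $J_w\cap R_w$, the size of $R_w$ and the remaining vertices of $R_w$. If \eqref{small} holds, this places $R$ in a set determined by $(Y,\mathcal K)$ of size at most
\[
\exp\big(\gamma N+kL^2(\nu\sigma-4\zeta+\gamma+o(1))\big)\le\exp\big(kL^2(\nu\sigma-3\zeta)\big),
\]
provided $\gamma$ is small. The probability that $R$ lies in this set and satisfies \eqref{small} is $e^{-\Omega(N)}$. This proves the claim for $a<1$, with room to spare.

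For $a=1$, retain each edge of $Y$ with probability $a'<1$, and let $\Xi$ be the set of deleted edges. The constants $\nu,\delta,\gamma$ can be taken the same for all $a'$ close to $1$, since $g$, $j$ and $j'$ are continuous in $a'$. Fix such an $a'$ with $h(2(1-a'))<\gamma$. Outside an event of probability $e^{-\Omega(N)}$, the variable $\Xi$ takes at most $e^{\gamma N}$ values. So the previous case applies.
\end{proof}

\subsection{One pair given all the others}\label{pair}

Fix a pair $e=uv$ and let $M_e$ be the number of features containing it. With probability at least $1-e^{-n}$, at most $n^{3/2}$ features contain exactly one of $u,v$. We condition on the numbers of features containing only $u$ and only $v$, assuming this bound. Then $M_e$ is binomial with mean $t+o(1)$. Let $P_i$ be the law of $Y\setminus\{e\}$ given $M_e=i$.

To compare $P_i$ with $P_{i+1}$ for $i\le L$, set aside the features containing exactly one of $u,v$, and $i$ features containing both. Let $Y'$ be the noisy graph on $V'=V\setminus\{u,v\}$ generated by the remaining $m-o(m)$ features. Let $S$ be the trace on $V'$ of one of these remaining features, and let $Z_u,Z_v$ be independent $\eps$-random subsets of $V'$. One and the same randomised map sends
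\begin{equation}\label{two}
(Y',Z_u,Z_v)\ \text{ to }P_i\qquad\text{and}\qquad(Y',Z_u\cup S,Z_v\cup S)\ \text{ to }P_{i+1}.
\end{equation}
The map samples the features set aside and redraws, with mean $a$, the entries of $Y'$ that they cover. It then adds their members to the appropriate neighbourhoods of $u$ and $v$, and retains each of these neighbours with probability $a$.

Let $\mu$ be the law of $S$ given $Y'$. By exchangeability, $\mu(x\in S)$ is the conditional mean of the fraction of features that contain $x$. So Chernoff's and Markov's inequalities give
\begin{equation}\label{marg}
\mu(x\in S)\le3p\quad\text{for all }x\in V',
\end{equation}
with probability at least $1-e^{-\sqrt n}$.

Fix $\eta>0$ such that $\ell=\lceil\eta L\rceil$ satisfies $\eps^{-2\ell}\le n^{1/4}$. A family $\Lt$ of subsets of $V'$ is \emph{$\gamma$-light} if its members have size at most $L^{3/2}$, and $\mu(J\subseteq S,\ S\in\Lt)\le e^{-\gamma L^2}$ for every $\ell$-set $J$. Suppose that $\Lt$ is $\gamma$-light, $\mu(\Lt)\ge1/2$ and \eqref{marg} holds. Then for $|B|\le L^7$,
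\[
\E_\mu\big[\eps^{-2|S\cap B|};S\cap B\ne\emptyset\ \big|\ \Lt\big]\le6pL^7n^{1/4}+2L^{7\ell}\eps^{-2L^{3/2}}e^{-\gamma L^2}\le n^{-1/2}.
\]
So, given $Y'$ and $S\in\Lt$, Lemma~\ref{hide} applies to the two neighbourhoods in \eqref{two}, viewed as one subset of $V'\times\{u,v\}$.

\begin{lem}\label{lower}
Let $g(0)<A$ and $\xi>0$. For large $n$ and every event $E$ determined by $Y\setminus\{e\}$,
\[
\pr{E,\ e\in Y}\ge(y_0-\xi)\pr E-e^{-L^3}.
\]
\end{lem}
\begin{proof}
Fix a small $\rho>0$ and take $\gamma$ from Lemma~\ref{list}. Let $\mathcal H$ consist of the $\ell$-sets $J$ with $\mu(J\subseteq S,\ |S|\le L^{3/2})>e^{-\gamma L^2/2}$. Then $|\mathcal H|\le L^{3\ell/2}e^{\gamma L^2/2}\le e^{\gamma L^2}$. Let $\Lt$ consist of the sets of size at most $L^{3/2}$ that contain no member of $\mathcal H$. This family is $(\gamma/2)$-light.

By Lemma~\ref{list} and Chernoff's bound, the fraction of features outside $\Lt$ is at most $2\rho$ with probability $1-O(e^{-L^4})$. Its conditional mean given $Y'$ is $1-\mu(\Lt)$. So $\mu(\Lt)\ge1-3\rho$ with probability $1-O(e^{-L^4})$. Lemma~\ref{hide} and \eqref{two} now give
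\[
P_{i+1}(E)\ge(1-4\rho)P_i(E)-O(e^{-L^4}).
\]
Iterate this up to a large constant value of $i$, and take $\rho$ small. Since $M_e$ is asymptotically Poisson with mean $t$, for any fixed $\xi'>0$ we get
\[
\pr{E,M_e\ge1}\ge(e^t-1-\xi')\pr{E,M_e=0}-O(e^{-L^4}).
\]
Hence $\pr{E,M_e\ge1}\ge(r-\xi)\pr E-e^{-L^3}$. Finally,
\begin{equation}\label{chan}
\pr{E,\ e\in Y}=b\pr E+(a-b)\pr{E,M_e\ge1}.\qedhere
\end{equation}
\end{proof}

For the opposite inequality we cannot discard a fraction $\rho$ of the features, as we need all of them to be hidden. The very small error in Lemma~\ref{lower} lets us prove this.

\begin{lem}\label{upper}
Let $a=1$, $g(0)<A$, $\lambda\ln(1/y_0)<2$ and $\xi>0$. Uniformly over events $E$ determined by $Y\setminus\{e\}$,
\[
\pr{E,\ e\in Y}\le(y_0+\xi)\pr E+o(n^{-2}).
\]
\end{lem}
\begin{proof}
Choose $\lambda'>\lambda$ and $c\in(0,1/2)$ such that $\lambda'\ln(1/y_0)\le2-4c$ and $\pr{|S|>\lambda'L}\le n^{-2-c}$. Fix a small $\xi'>0$ and put $x=y_0-\xi'$. Write $K_R$ for the clique on $R$. Let $Q'$ be the law of $Y'$, and let $Q$ be the law of the same graph generated without the feature $S$.

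Let $\pi_R$ be the $Q$-probability that $K_R$ is present, given all pairs not inside $R$. Call $R$ \emph{plain} if $|R|\le\lambda'L$ and $\pi_R\ge\frac12x^{\binom{|R|}2}$. Fix $R$ with $|R|\le\lambda'L$, and apply Lemma~\ref{lower} successively to its pairs. For every event $E'$ determined outside $R$ we get
\[
Q(E',\ K_R\text{ present})\ge x^{\binom{|R|}2}Q(E')-|R|^2e^{-L^3}.
\]
Taking for $E'$ the event that $R$ is not plain gives $Q(E')\le e^{-L^3/2}$. Adding $S$ changes no pair outside $S$. So $S$ is plain in $Y'$ with probability $1-O(n^{-2-c})$.

By Bayes' formula,
\[
\mu(R)=\pr{S=R}\,\frac{1_{K_R\subseteq Y'}}{\pi_R}\cdot\frac{Q(Y')}{Q'(Y')} .
\]
The last ratio has mean at most one, so it is at most $n^3$ with probability at least $1-n^{-3}$. In that case, for every $\ell$-subset $J$ of $S$, the plain sets containing $J$ have total $\mu$-measure at most $2n^3X$, where
\[
X=\sum_{|R|\le\lambda'L,\ |R\cap S|\ge\ell}\pr{S=R}\,x^{-\binom{|R|}2}1_{K_R\subseteq Y'} .
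\]
Here $\pr{S=R}$ denotes the prior probability of $R$.

Condition on $S$, with $|S|\le\lambda'L$, and Poissonise the other features. The noise and the traces on $R$ of size two produce independent edges with probability $y_0+o(1)$. A trace of size $s\ge3$ supplies at most $\binom s2$ further edges. By the exponential formula for a Poisson process,
\begin{multline*}
\pr{K_R\subseteq Y'\mid S}\le\\
e^{o(L^2)}\,y_0^{\binom{|R|}2-\binom{|R\cap S|}2}\exp\Big(\sum_{3\le s\le\lambda'L}m\big(|R|\,p\,(y_0-o(1))^{-s/2}\big)^s\Big).
\end{multline*}
The expression raised to the power $s$ is at most $n^{-c}$ for all these $s$, and it is $n^{-1+o(1)}$ for bounded $s$. So the sum is $o(1)$. An independent copy of $S$ meets $S$ in $s$ vertices with probability at most $(|S|p)^s$. Therefore
\[
\E[X\mid S]\le e^{O(\xi')L^2}\sum_{\ell\le s\le\lambda'L}\big(|S|\,p\,y_0^{-\lambda'L/2}\big)^s\le e^{O(\xi')L^2}n^{-c\ell}\le e^{-3\gamma L^2},
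\]
for some $\gamma>0$, once $\xi'$ is small in terms of $c\eta$.

Let $\Lt$ consist of the plain sets all of whose $\ell$-subsets $J$ satisfy $\mu(J\subseteq S,\ S\text{ plain})\le e^{-\gamma L^2}$. This family is $\gamma$-light. By the above and Markov's inequality, $\pr{S\notin\Lt}=O(n^{-2-c})$. So Lemma~\ref{hide} and \eqref{two} give
\[
P_{i+1}(E)\le(1+2L^{-3})P_i(E)+O(n^{-2-c})\qquad(i\le L).
\]
Since $\pr{M_e>L}\le n^{-3}$, it follows that
\[
\pr{E,M_e\ge1}\le(e^t-1+o(1))\pr{E,M_e=0}+o(n^{-2}).
\]
Now use \eqref{chan}.
\end{proof}

\subsection{Small features and removal of the noise}

Here we drop \eqref{range}. For small features there is a simpler comparison, in which almost everything is revealed. Consider $\G(n,M,p)$ with $p\le n^{-c}$ and $Mp\ge n^{c/2}$, and fix $e=uv$. Condition on all sets $W(x)$, $x\ne v$, and on $W(v)\setminus W(u)$. The features shared by $u$ and $v$ then form a $p$-random subset of $W(u)$.

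Let $C\subseteq V\setminus\{u,v\}$ be chosen without looking at the traces on $V\setminus\{u,v\}$ of the features in $W(u)$. The sets $S_w\cap C$, $w\in W(u)$, are independent $p$-random subsets of $C$. By Chernoff's bound, with probability at least $1-n^{-10}$ we have $|W(u)|=(1+o(1/L))Mp$, and no vertex lies in more than $n^{-c/4}|W(u)|$ of these sets. This implies:
\begin{equation}\label{easy}
\parbox{0.82\textwidth}{Let $\ell\le L^2$ and $\eps^{-\ell}\le n^{c/8}$. Take any collection of at least a quarter of the sets $S_w\cap C$, each of size at most $\ell$. A uniformly random one of them satisfies \eqref{spread}, with $c/10$ in place of $c$.}
\end{equation}

\begin{lem}\label{extract}
For all $c,C_0,\delta>0$ there is $\eps_*>0$ with the following property. Let $p\le n^{-c}$ and $Mp^2\ge\delta$, and let $\Gamma$ be a graph on $V$ of maximum degree $\Delta\le C_0L/p$. Then an $\eps_*$-random subset $X$ of the edges of $\Gamma$ satisfies $X\co\Gamma\cap\G(n,M,p)$.
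\end{lem}
\begin{proof}
We double the density repeatedly, using new features each time. Let $X$ be an $\eps$-random subset of $\Gamma$, where $L^{-4}\le\eps\le1/12$. Put
\[
\tau=12\eps,\qquad\ell=\frac{cL}{8\ln(1/\eps)},\qquad p'=\min\Big\{p,\frac{\ell}{4\Delta}\Big\},\qquad M'=\lceil\tau/p'^2\rceil .
\]
By taking random subsets of $M'$ new features we obtain $\G'=\G(n,M',p')$.

For $e=uv\in\Gamma$, let $C$ be the set of $\Gamma$-neighbours of $v$ other than $u$. The sets $S_w\cap C$ have mean size at most $\ell/4$, so with probability at least $1-n^{-10}$ half of them have size at most $\ell$. The ratio $\pr{M_e=1}/\pr{M_e=0}$ is $(1+o(1))\tau$. Let $E$ be determined by $\Gamma\cap(X\cup\G')\setminus\{e\}$. By \eqref{easy} and Lemma~\ref{hide}, with the edges of $X$ at $v$ as noise,
\[
\pr{E,M_e=1}\ge\tfrac\tau5\pr{E,M_e=0}-n^{-9}.
\]
So $\pr{E,M_e\ge1}\ge2\eps\pr E-n^{-9}$. By Fact~\ref{seq}, $\Gamma\cap(X\cup\G')$ contains a $2\eps$-random subset of $\Gamma$, except with probability $n^{-7}$. This step has cost $M'p^2=O(\eps\ln^2(1/\eps))$.

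To start, take $X=\emptyset$, $\tau=L^{-3}$ and $p'=\min\{p,1/\Delta\}$. Now at least a quarter of the sets $S_w\cap C$ are empty, so the displayed inequality holds without noise. We obtain density $L^{-3}/6$ at cost $M'p^2=o(1)$. Reaching density $\eps_*$ takes $O(\ln L)$ further steps. Their total cost is $O(\eps_*\ln^2(1/\eps_*))$, which is below $\delta/2$ for small $\eps_*$.
\end{proof}

\begin{lem}\label{sparse}
Let $n^{-1+c}\le q\le1-c$ and $npq=o(L)$, and fix $\eps\in(0,1)$. Then the complement $\bar Y$ of $\G\cup G(n,\eps)$ satisfies
\[
G(n,(1-\eps-o(1))q)\co\bar Y\co G(n,(1-\eps+o(1))q).
\]
\end{lem}
\begin{proof}
We have $p\le n^{-c/2}$ and $c/2\le mp^2\le L$, so the discussion above applies with $c/2$ in place of $c$. Let $C$ be the set of vertices other than $u,v$ that have no feature in $W(v)\setminus W(u)$. The shared features affect $\bar Y\setminus\{e\}$ only through the pairs from $v$ to $C$.

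By Chernoff's and Markov's inequalities, the following statements hold with probability $1-O(n^{-10})$.
\begin{itemize}
\item $|C|\le2nq$.
\item The conditional probability of $M_e=0$ is $(1-p)^{|W(u)|}=(1+o(1))q$, and that of $M_e>L^2$ is at most $n^{-10}$.
\item All but a fraction $n^{-10}$ of the sets $S_w\cap C$ have size at most $\ell=cL/(16\ln(1/\eps))$. Indeed, their mean size is $o(L)$.
\end{itemize}
Add the shared features one at a time, each chosen uniformly from the rest of $W(u)$. By \eqref{easy} and Lemma~\ref{hide}, each addition changes the probability of an event $E$ determined by $\bar Y\setminus\{e\}$ by a factor $1+O(L^{-3})$ and an additive term $O(n^{-10})$. Hence
\[
\pr{E,M_e=0}=(1+o(1))\,q\pr E+O(n^{-9}).
\]
Multiply by $1-\eps$ and apply Fact~\ref{seq}.
\end{proof}

\section{Proof of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The coupling from below.} Let $x<x'<r_-$ and $a=x'/r$. Reserve $\lceil\delta m\rceil$ features, and let $\G_0$ be generated by the others. Lemma~\ref{extract} with $\Gamma=K_n$ gives $\G_0\cup G(n,\eps)\co\G$ for small $\eps>0$. Hence the noisy graph $Y$ built from $\G_0$ satisfies $Y\co\G$.

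As $\delta,\eps\to0$, the entropy constant $(1-\delta)A$ of $\G_0$ tends to $A$. Also $y_0\to x'$ and $g(0)\to h(x')-rh(x'/r)<A$. So for small $\delta$ and $\eps$, Lemma~\ref{lower} and Fact~\ref{seq} give $G(n,x)\co Y$.

\emph{The coupling from above.} Let $r_+<x'<x$. Take $a=1$ and $1-\eps=(1-x')/(1-r)$. Then
\[
y_0=x',\qquad g(0)=h(x')-(1-r)h(\eps)<A,\qquad\lambda\ln(1/y_0)<2 .
\]
Lemma~\ref{upper} and Fact~\ref{seq} give $\G\subseteq Y\co G(n,x)$.

\emph{The obstructions.} By McDiarmid's inequality over the vertices, $\G$ whp has $(r+o(1))N$ edges. This settles $x>r$ in (i) and $x<r$ in (ii). If $x<e^{-2/\lambda}$, then the largest feature exceeds the clique number $(2+o(1))L/\ln(1/x)$ of $G(n,x)$ by a constant factor. So $\G$ escapes $G(n,x)$.

For the remaining cases fix a small $\xi>0$. Let $\mathcal F$ be the family of graphs with between $(r-\xi)N$ and $(r+\xi)N$ edges that are unions of $m$ cliques of total size at most $s=(1+\xi)mnp$. Then $\G\in\mathcal F$ whp, and
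\[
|\mathcal F|\le2^{m+s}n^{s}\le e^{(A+\xi')N}.
\]
Here and below $\xi'$ denotes a quantity tending to zero with $\xi$. The graph $G(n,x)$ whp has $(x\pm\xi)N$ edges, and it equals any given such graph with probability at most $e^{-(h(x)-\xi')N}$.

If $r_-<x\le r$, then at most $|\mathcal F|e^{(rh(x/r)+\xi')N}$ of these graphs lie in a member of $\mathcal F$. As $h(x)>A+rh(x/r)$, whp $G(n,x)$ lies in no member of $\mathcal F$. This is an increasing property, and $\G$ whp lacks it.

If $x\ge r$ and $h(x)>A+(1-r)h(\frac{1-x}{1-r})$, we count supergraphs in the same way. We find that whp $G(n,x)$ contains no member of $\mathcal F$, whereas $\G$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{near1}]
Let $npq=o(L)$. The complement of $\G$ contains $\bar Y$, so Lemma~\ref{sparse} gives the coupling from above.

For the coupling from below, reserve $\lceil\delta/p^2\rceil$ features, with $\delta$ small. The graph $\G_0$ generated by the others has nonedge probability $(e^\delta+o(1))q$. Its complement $\Gamma$ whp has maximum degree $O(nq)$. Lemma~\ref{extract}, applied given $\G_0$, yields $\G_0\cup G(n,\eps_*)\co\G$. Now apply Lemma~\ref{sparse} to $\G_0$.

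If $npq\ge(2+c)\ln(nq)$, then whp $S_1$ is a clique of size $(1-o(1))np$. By the first moment method, $G(n,1-q')$ with $q'=(1-\eps)q$ whp has no clique larger than $(2+o(1))\ln(nq')/q'$. For small $\eps$ the first size exceeds the second by a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
By passing to subsequences we may assume that $np/L\to\sigma\in[0,\infty]$. For $\sigma=0$ use Theorem~\ref{near1}. For $\sigma=\infty$ the count of $\mathcal F$ above holds with $A=0$, so there is no coupling from below. Otherwise use Theorem~\ref{main}. We have $r_-=r$ exactly when $h(r)\le A$, that is, $\sigma\le\sigma_1$. We have $r_+=r$ exactly when in addition $\lambda\le2/\ln(1/r)$, that is, $\sigma\le\sigma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
The upper bound holds by subadditivity and because the features determine $\G$. For the lower bound, let $a<1$ and take $z\le1$ with $zg(0)<A$. By Lemma~\ref{full},
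\[
H(\G)\ge I(S_1,\dots,S_m;O(z,0))=(zg(0)+o(1))N .
\]
So $\liminf H(\G)/N\ge\min\{g(0),A\}$. Finally, $g(0)\to h(r)$ as $a\to1$ and $\eps\to0$.
\end{proof}

\section*{Appendix}

Throughout, $0<b<a<1$ and $\tau=(1-\theta)t$.

\begin{proof}[Proof of Lemma~\ref{count}]
Write $S=S_m$ and $y=y(\tau)$. A pair is \emph{active} if it is in $E_z$ and is not covered by $S_1,\dots,S_k$. Put $\chi(1)=a/y$ and $\chi(0)=(1-a)/(1-y)$. For a set $Q$ of pairs, let $X(Q)$ be the sum of $\ln\chi(Y_e)$ over its active members. For a vertex set $B$, let $X(B)$ be this sum over the pairs inside $B$.

Fix $\xi\in(0,\sigma)$ with $\kappa(\sigma+\xi)<2$. Call $R\subseteq V$ \emph{regular} if
\[
\big||R|-\sigma L\big|\le\xi L\qquad\text{and}\qquad\big|X(B)-\kappa|B|^2/2\big|\le\xi L^2\ \text{ for all }B\subseteq R .
\]
Regularity is determined by $O(z,k)$.

The set $S$ is whp regular. Indeed, whp no other feature meets it in three vertices. By Poisson approximation of the traces of size two, up to total variation $o(1)$ its pairs are independently active with probability $ze^{-\theta t}+o(1)$. Their entries $Y_e$ are independent with mean $a$. So the terms of $X(B)$ are independent and bounded, with mean $\kappa+o(1)$. Hoeffding's bound $e^{-\Omega(L^2)}$ suffices for all $2^{|S|}$ subsets.

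We now count regular sets. Let $\mathcal E$ be the event that no two features share five vertices. It fails with probability at most $m^2(np^2)^5=o(1)$. Put $C=\chi(1)/\chi(0)$, and fix $\zeta>0$ with $C^{\zeta L}\le n^{1/10}$. Condition on $S$, with $|S|\le2\sigma L$, and on the active pairs. Fix $R$ with $||R|-\sigma L|\le\xi L$, and put $B_0=R\cap S$.

Let $B_1,\dots,B_i$ be the traces on $R$ of size at least $\zeta L$ of the features $S_{k+1},\dots,S_{m-1}$. On $\mathcal E$ the sets $B_0,\dots,B_i$ pairwise share at most four vertices, so $i=O(1)$. Let $Q$ be the set of pairs in $R$ that lie in none of these sets. If $R$ is regular, then
\begin{equation}\label{XQ}
X(Q)\ge\frac\kappa2\Big(|R|^2-\sum_{l=0}^i|B_l|^2\Big)-O(\xi)L^2 .
\end{equation}
The implied constant does not depend on $\xi$.

Poissonise $S_{k+1},\dots,S_{m-1}$, and condition on $B_1,\dots,B_i$. If all other traces had size at most two, the entries on active pairs of $Q$ would be independent with mean $y+o(1)$. This would give $\E e^{X(Q)}=e^{o(L^2)}$. A trace of size $s\in[3,\zeta L)$ multiplies $e^{X(Q)}$ by at most $C^{s^2}$. By the exponential formula, all such traces together multiply the expectation by at most
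\[
\exp\Big(\sum_{s\ge3}m\big(|R|\,p\,n^{1/10}\big)^s\Big)=1+o(1).
\]
So Markov's inequality bounds the probability of \eqref{XQ} by $e^{o(L^2)}$ times the exponential of minus its right-hand side.

The traces $B_1,\dots,B_i$ can be chosen in $e^{O(L)}$ ways, and they occur with probability at most $\prod_{l\ge1}mp^{|B_l|}$. Since $\kappa(\sigma+\xi)<2$ and $|B_l|\ge\zeta L$, we have $mp^{|B_l|}e^{\kappa|B_l|^2/2}\le1$. Hence
\[
\pr{R\text{ is regular},\ \mathcal E}\le\exp\big(-\kappa(|R|^2-|B_0|^2)/2+O(\xi)L^2\big).
\]
The number of choices of $R$ with $|R\cap S|=xL$ is at most $\exp((\sigma-x+O(\xi))L^2)$. By Markov's inequality, whp, for every $x$ at most $\exp((f(x)+O(\xi))L^2)$ of them are regular, where
\[
f(x)=(\sigma-x)\big(1-\kappa(\sigma+x)/2\big).
\]
The function $f$ is convex and $f(\sigma)=0$. Therefore whp every $T\subseteq S$ lies in at most $\exp((\Psi(|T|/L)+O(\xi))L^2)$ regular sets.

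So whp $S$ belongs to a list of this size determined by $O(z,k)$ and $T$. On the exceptional event we describe $S$ directly, using $2(|S|+1)L$ units of entropy. This contributes $o(L^2)$. Let $\xi\to0$.
\end{proof}

The main step compares the two derivatives of $\Phi$. If part of a feature is determined by the observations, the feature has less entropy left. We show that the information in a new pair drops by at most the same proportion.

\begin{lem}\label{balance}
Let $0<\delta<z\le1$, $0\le\theta<1-2\delta$ and $zj(\theta)<A$. Then
\begin{multline*}
g(\theta)\big[\Phi(z,\theta+\delta)-\Phi(z,\theta+2\delta)\big]\\
\le(A-zj(\theta))\big[\Phi(z-\delta,\theta)-\Phi(z,\theta)\big]+o(1).
\end{multline*}
\end{lem}
\begin{proof}
\textbf{Step 1: cores.} Fix a vertex $v$ and put $V'=V\setminus\{v\}$. Let $\I_k$ be the restriction of $O(z,k)$ to $V'$, and let $S=S_m\cap V'$. The sequence $H(S\mid\I_k)$ is nonincreasing and is $O(L^2)$. Since $mp=n^{1+o(1)}$, there is $k\in[\theta m,\theta m+n^{3/2}]$ with
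\begin{equation}\label{pin}
H(S\mid\I_k)-H(S\mid\I_{k+\lceil2mp\rceil})\le n^{-1/3}.
\end{equation}
Write $\I=\I_k$. Let $\mu$ be the law of $S$ given $\I$ and given $|S|\le L^4$; the last condition fails with probability at most $e^{-L^4}$. Fix a small $\gamma>0$ and apply Fact~\ref{partition} to $\mu$ with $x=n^{-\gamma}$. Larger sets form one extra class, with empty core. Let $T$ be the core of $S$ and put $\beta=\E|T|/(np)\in[0,1]$. By symmetry we may use the same rule, with the same $k$ and $\beta$, for every $v$.

Now use Fact~\ref{partition}, Lemma~\ref{count} on $V'$, and the bound $\Psi(x)\le(\sigma-x)_+(1-\kappa\sigma/2)$. They give
\[
H(S_m\mid O(z,k))\le H(S\mid\I)+\ln2\le L^2\big(\gamma\sigma+(1-\beta)\sigma(1-\kappa\sigma/2)+o(1)\big).
\]
By exchangeability, no later feature has larger entropy given the observations before it. So the chain rule yields
\begin{equation}\label{first}
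\Phi(z,\theta+\delta)-\Phi(z,\theta+2\delta)\le\delta\big((1-\beta)(A-zj(\theta))+\gamma A\big)+o(1).
\end{equation}
We shall prove that
\begin{equation}\label{second}
\Phi(z-\delta,\theta)-\Phi(z,\theta)\ge\delta(1-\beta)g(\theta)-o(1).
\end{equation}
Eliminating $\beta$ and letting $\gamma\to0$ then gives the lemma.

\medskip\noindent\textbf{Step 2: independent features at $v$.} Let $C_1,\dots,C_D$ be the traces on $V'$ of those features $S_{k+1},\dots,S_m$ that contain $v$. The set of features of $v$ is independent of all traces on $V'$ and of $\I$. So $D$ is binomial with mean $(m-k)p$, and the $C_i$ are distributed as the first $D$ of the exchangeable unrevealed traces. Given these sets, let $\tilde Y_u$, $u\in V'$, be independent, with mean $a$ if $u\in\bigcup C_i$ and mean $b$ otherwise. We may take $Y_{uv}=\tilde Y_u$ unless $uv$ is covered by one of $S_1,\dots,S_k$. Let $\mathcal P$ consist of $\I$, $D$ and the classes of $C_1,\dots,C_D$.

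Whp $D\le2mp$. By \eqref{pin} and Pinsker's inequality, we can couple the $C_i$ one at a time with independent samples from $\mu$, so that on this event the expected number of disagreements is at most $n^{5/6+o(1)}$. Use the same noise in both versions of $\tilde Y$. The list of disagreeing sets, together with the entries of $\tilde Y$ on them, has entropy $o(n)$. Given this list, the two versions of $(\mathcal P,\tilde Y)$ determine each other, and the same holds for any restriction of $\tilde Y$. So for every $B\subseteq V'$, passing to independent samples changes
\[
H(\tilde Y_B\mid\tilde Y_{V'\setminus B},\mathcal P)
\]
by $o(n)$. In Steps 3 and 4 we work with independent samples.

\medskip\noindent\textbf{Step 3: the entries are almost independent given $\mathcal P$.} Write $C_i=T_i\cup U_i$, where $T_i$ is the core and $U_i=C_i\setminus T_i$. Given $\mathcal P$, the $U_i$ are independent, $|U_i|\le L^4$, and $\pr{B\subseteq U_i}\le n^{-\gamma|B|}$.

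With probability $1-n^{-\omega(1)}$, no pair lies in more than $L$ features. So whp $\mu(u,u'\in S)=O(L/m)$ for all $u\ne u'$. The numbers $\pr{u,u'\in U_i\mid\mathcal P}$ are independent given $\I$ and $D$, are at most $n^{-2\gamma}$, and have total mean at most $n^{-1+o(1)}$. By Chernoff's bound, whp $\mathcal P$ is such that
\begin{equation}\label{codeg}
\sum_i\pr{u,u'\in U_i\mid\mathcal P}\le n^{-\gamma}\qquad\text{for all }u\ne u'.
\end{equation}

Condition on such a $\mathcal P$, and on $U_1,\dots,U_{i-1}$. Let $y_u\in[b,a]$ be the probability of $\tilde Y_u=1$ when $U_i$ is replaced by the empty set. Put
\[
\chi_u(1)=\frac a{y_u},\qquad\chi_u(0)=\frac{1-a}{1-y_u},\qquad\psi(U,\tilde Y)=\prod_{u\in U}\chi_u(\tilde Y_u).
\]
Given $U_i$, the entry $\tilde Y_u$ has mean $a$ if $u\in U_i$, and mean $y_u$ otherwise. Hence
\[
\E\ln\psi(U_i,\tilde Y)=\sum_u\pr{u\in U_i}\,d(a\|y_u)\ge\sum_uI(U_i;\tilde Y_u).
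\]

Next fix a set $U'$ with $|U'|\le L^4$. Averaging $\psi(U',\tilde Y)$ over the noise gives a constant times a function $F$ of $U'\cap\bigcup_{l\ge i}U_l$ of the form in Fact~\ref{product}, with $C=O(1)$. By \eqref{codeg}, the exponent in that fact is at most
\[
\sum_{s\ge2}(CL^4)^s\min\{n^{-\gamma},Dn^{-\gamma s}\}=o(1).
\]
Also $\E\chi_u(\tilde Y_u)=1+O(n^{-\gamma})$, because this mean is exactly $1$ without $U_i$. Thus $\E\psi(U',\tilde Y)\le1+o(1)$. Now \eqref{DV} gives
\[
I(U_i;\tilde Y)\ge\sum_uI(U_i;\tilde Y_u)-o(1).
\]

Sum this over $i\le D=o(n)$ using the chain rule. The entries are independent given all the $U_i$, so we get $H(\tilde Y\mid\mathcal P)\ge\sum_uH(\tilde Y_u\mid\mathcal P)-o(n)$. Subadditivity on $V'\setminus B$ then gives, uniformly in $B$,
\begin{equation}\label{row}
H(\tilde Y_B\mid\tilde Y_{V'\setminus B},\mathcal P)\ge\sum_{u\in B}H(\tilde Y_u\mid\mathcal P)-o(n).
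\end{equation}
The $o(n)$ errors in Steps 2 and 3 are bounded in mean over $\I$, uniformly in $B$. So $B$ may also be random, provided it is independent of the $C_i$ and of the noise given $\I$.

\medskip\noindent\textbf{Step 4: one entry.} The number of unrevealed features at a vertex $u$ is concentrated. So $(m-k)p\,\mu(u\in S)\to\tau$ in mean. Put $\alpha_u=(m-k)p\,\mu(u\in T)$. The average of $\E\alpha_u$ over $u$ is $\beta\tau+o(1)$.

Given $\I$, the vertex $u$ lies in no core $T_i$ with probability $e^{-\alpha_u}+o(1)$. The sum $\sum_i\pr{u\in U_i\mid\mathcal P}$ has independent terms of size at most $n^{-\gamma}$, so it equals $\tau-\alpha_u+o(1)$ in probability. Put $h_\tau=(1-e^{-\tau})h(a)+e^{-\tau}h(b)$. Up to errors that are $o(1)$ in mean, the entropy of $\tilde Y_u$ given $\mathcal P$, for a fixed value of $\I$, is therefore
\begin{equation}\label{entry}
\begin{split}
(1-e^{-\alpha_u})h(a)+e^{-\alpha_u}h(y(\tau-\alpha_u))&=h_\tau+e^{-\alpha_u}\iota(\tau-\alpha_u)\\
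&\ge h_\tau+(1-\alpha_u/\tau)\iota(\tau).
\end{split}
\end{equation}
The last step is Fact~\ref{concave}.

\medskip\noindent\textbf{Step 5: summing over vertices.} Call the pairs in $E_z\setminus E_{z-\delta}$ \emph{new}. The left side of \eqref{second}, multiplied by $N$, is the entropy of the new entries given $O(z-\delta,\lfloor\theta m\rfloor)$ and the marks, minus their entropy given all features and the marks. The latter is $\delta N(h_t+o(1))$.

To bound the former from below, reveal $S_1,\dots,S_k$, order the vertices at random, and apply the chain rule, assigning each new pair to its later end $v$. The new pairs covered by revealed features contribute $\delta N((1-e^{-\theta t})h(a)+o(1))$.

For a given $v$, let $B$ be the set of earlier vertices $u$ such that $uv$ is new and is not covered by a revealed feature. Given $\I$, the set $B$ is independent of the $C_i$ and of the noise at $v$. It contains each $u$ with probability $\delta e^{-\theta t}/2+o(1)$, where the error is $o(1)$ in mean. Apart from information independent of the $C_i$ and of $\tilde Y$, everything seen before this step is determined by $\I$ and $\tilde Y_{V'\setminus B}$. Conditioning also on $\mathcal P$ can only reduce entropy. By Step 2, \eqref{row} and \eqref{entry}, these pairs contribute in total at least
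\[
\delta Ne^{-\theta t}\big(h_\tau+(1-\beta)\iota(\tau)\big)-o(N).
\]
Since $h_t=(1-e^{-\theta t})h(a)+e^{-\theta t}h_\tau$, we obtain \eqref{second}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{full}]
The unrevealed features have entropy $((1-\theta)A+o(1))N$. By subadditivity, the entries on $E_z$ give at most $(zg(\theta)+o(1))N$ information about them. This proves the lower bound on $\Phi$.

For the upper bound, note that $\Phi$ is uniformly Lipschitz in both variables, up to an error $o(1)$. So we may pass to a subsequence on which $\Phi$ converges uniformly to a Lipschitz function $\varphi$, with $\varphi(0,\theta)=(1-\theta)A$. This function is differentiable almost everywhere. At an interior point of differentiability with $zj(\theta)<A$, let $\delta\to0$ in Lemma~\ref{balance} to get
\begin{equation}\label{HJ}
g(\theta)\,\partial_\theta\varphi\ge(A-zj(\theta))\,\partial_z\varphi .
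\end{equation}

Let $(z_0,\theta_0)$ be an interior point with $c=(1-\theta_0)A-z_0g(\theta_0)>0$. Follow the curve
\[
z(\theta)=\frac{(1-\theta)A-c}{g(\theta)},\qquad\theta_0\le\theta\le\theta_1=1-c/A .
\]
By Fact~\ref{concave}, on this curve
\[
A-zj(\theta)\ge A-\frac{zg(\theta)}{1-\theta}=\frac c{1-\theta}>0,\qquad z'(\theta)=-\frac{A-zj(\theta)}{g(\theta)}<0 .
\]
So the curve stays in the region where \eqref{HJ} applies, and it ends at $z=0$.

By Fubini's theorem, for almost every $c$ the function $\varphi$ is differentiable at almost every point of the curve. There \eqref{HJ} says that $\frac{d}{d\theta}\varphi(z(\theta),\theta)\ge0$. Hence
\[
\varphi(z_0,\theta_0)\le\varphi(0,\theta_1)=c=(1-\theta_0)A-z_0g(\theta_0).
\]
By continuity this holds for all $c>0$, including at boundary points. Every subsequential limit satisfies this bound, so the lemma follows.
\end{proof}

\end{document}
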